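\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\po}{\mathfrak{po}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title{A short proof of the presentation of the deformed double current algebra of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

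\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Etingof, Kalinov and Rains which classifies the flat filtered deformations of the enveloping algebra of the Poisson Lie algebra of the plane and presents the deformed double current algebra of type A by generators and relations. The proof does not use a computer. It rests on two Jacobi identities and on the action of the Heisenberg subalgebra on the relations.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformed double current algebras (DDCA) arise from spherical Cherednik algebras and their matrix versions when the rank is turned into a parameter. Their theory was developed by Guay (see \cite{Gu}), and they also appear as algebras of operators on M2 branes \cite{Co,GA,GRZ}. For $\mathfrak{gl}_1$, Etingof, Kalinov and Rains \cite{EKR} constructed the DDCA $\cD_{1,k,\nu}$ by means of the Deligne category $\Rep(S_\nu)$, together with a version $\cD^{\rm ext}_{1,k}$ in which $\nu$ is replaced by a central element $K$. The construction was extended to $\mathfrak{gl}_m$ in \cite{Ka}.

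The main theorem of \cite{EKR} concerns the Lie algebra $\po$ of polynomials on the symplectic plane. It says that the flat filtered deformations of $U(\po)$ are certain explicit finitely presented algebras $A_{s_1,s_2}$, and that $\cD^{\rm ext}_{1,k}$ is the one with
$$
s_1=1+k(k+1)(1-K),\qquad s_2=k(k+1).
$$
The proof there has four parts: a presentation of $\po$, a computer calculation with noncommutative Gr\"obner bases, a proof that the structure constants of spherical Cherednik algebras are polynomial in the rank, and a calculation of $s_1,s_2$ with differential operators.

Our aim is to prove this result (Theorem \ref{main}) by hand and with little calculation. The presentation of $\po$ follows from two instances of the Jacobi identity, each involving the same two unknown scalars. The Gr\"obner basis calculation is replaced by the observation that the linear Hamiltonians $p,q$ carry the relations into one another, while their centralizer has very few elements of low order. For the same reason only one relation has to be computed in the Cherednik algebra, and this takes one identity in two variables. Polynomiality of the structure constants of $\cD^{\rm ext}_{1,k}$ is then a consequence. The outside results we use are classical facts about $\fsl$, the PBW theorem, and the standard properties of Cherednik algebras listed in Proposition \ref{standard}.

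Let us indicate what is borrowed. The relations of $\po$ were found by computer in \cite{HP}; the corresponding second cohomology is also calculated in \cite{MF}. Our induction on the degree, based on the Clebsch--Gordan formula, is that of \cite[Appendix B]{EKR}; what is new is the way the induction step is carried out. The use of the Weyl algebra as a test case, and of the Calogero--Moser operator to find the parameters, also comes from \cite{EKR}. Remark 4.2.27 there points out that the presentation of $\cD^{\rm ext}_{1,k}$, as opposed to the classification, can be obtained by checking all the relations directly. Deducing a PBW theorem from finite rank is a standard device. A different presentation, with infinitely many generators and relations, appears in \cite{GA}, and a PBW theorem for it is proved in \cite{GRZ}. A uniqueness theorem for matrix DDCA is obtained by cohomological methods in \cite{Co}.

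The classification statement \cite[Proposition 4.2.13]{EKR} does not name its filtration. We use the one for which flatness of $\cD^{\rm ext}_{1,k}$ is proved in \cite[Proposition 4.2.24]{EKR}, and which is spelled out, for the even part of $\po$, in the last remark of \cite[Section 5.2]{EKR}. Remark \ref{sharp} explains why the grading of $\po$ cannot be used in its place. We do not discuss the type B analog sketched in \cite{EKR}.

The paper is arranged in the following way.

Section 2 fixes notation and recalls the Cherednik algebra and the DDCA.

Section 3 finds the relations of $\po$ and the action of $p,q$ on them.

Section 4 states the main theorem and classifies the deformations of $U(\po)$.

Section 5 checks the relations in finite rank, proves flatness and identifies the DDCA.

\section{Preliminaries and notation}

\subsection{General notation}

We work over $\C$ and write $(a)_t=a(a-1)\cdots(a-t+1)$. Let $V_j\subset\C[x,y]$ be the space of homogeneous polynomials of degree $j$.

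\begin{defn}
The $t$-th transvectant of $P,Q\in\C[x,y]$ is
$$
(P,Q)_t=\sum_{i=0}^t(-1)^i\binom ti\,
\partial_y^{t-i}\partial_x^iP\cdot\partial_x^{t-i}\partial_y^iQ=(-1)^t(Q,P)_t .
$$
The Poisson bracket is $\{P,Q\}=(P,Q)_1$, so that $\{y,x\}=1$.
\end{defn}

The elements $e=-x^2/2$, $h=xy$, $f=y^2/2$ identify $V_2$ with $\fsl$, and $V_j$ is the simple $\fsl$-module with highest weight vector $x^j$. The word \emph{weight} always refers to $\ad h$.

We need two classical facts, see \cite{Ol}. First, $V_a\otimes V_b=\bigoplus_{t=0}^{\min(a,b)}V_{a+b-2t}$, and the $t$-th transvectant is a nonzero multiple of the projection to the $t$-th summand. Second, identify the Weyl algebra $\C\langle x,y\rangle/([y,x]-1)$ with $\C[x,y]$ by symmetrization. Then Moyal's formula for the commutator gives
\begin{equation}\label{moyal}
[P,Q]=\{P,Q\}+\tfrac1{24}(P,Q)_3\qquad\text{if }\deg P\le4 .
\end{equation}

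In a filtered algebra, an element of $F^j$ is said to have \emph{order} $\le j$. Its image in $\gr^j$ is called its \emph{symbol}.

\subsection{The Cherednik algebra}

Fix $k\in\C$ and put $\kappa=k(k+1)$.

\begin{defn}
The algebra $H_{1,k}(n)$ is generated by $S_n$, commuting elements $x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$. The group permutes both sets of elements, and
$$
[y_i,x_i]=1-k\sum_{j\ne i}s_{ij},\qquad [y_i,x_j]=ks_{ij}\quad(i\ne j).
$$
It is filtered by giving order $1$ to $x_i,y_i$ and order $0$ to $S_n$. Its spherical subalgebra is $\cB_k(n)=\be H_{1,k}(n)\be$, where $\be\in\C[S_n]$ is the symmetrizer.
\end{defn}

The following facts are standard, see \cite{EG,EM}. The embedding in b) is the Dunkl representation on symmetric functions, conjugated by $\prod_{i<j}(x_i-x_j)^k$.

\begin{prop}\label{standard}
\textbf{a)} In $\cB_k(n)$ one has $[F^i,F^j]\subset F^{i+j-2}$, and
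$$
\gr\cB_k(n)=\C[x_1,\dots,x_n,y_1,\dots,y_n]^{S_n}
$$
with the Poisson bracket given by $\{y_i,x_j\}=\delta_{ij}$.

\textbf{b)} The algebra $\cB_k(n)$ embeds into the algebra of differential operators in $x_1,\dots,x_n$ with rational coefficients. Symmetric polynomials in the $x_i$ go to multiplication operators, and
$$
\frac12\sum_iy_i^2\,\be\ \longmapsto\ \frac12\sum_i\partial_i^2-\kappa W,
\qquad W=\sum_{i<j}\frac1{(x_i-x_j)^2}.
$$
\end{prop}

\begin{defn}
Define a linear map $T_n:\C[x,y]\to\cB_k(n)$ by
$$
T_n\big((ux+vy)^j\big)=\sum_i(ux_i+vy_i)^j\,\be,\qquad u,v\in\C .
$$
Let $\bm=(m_{a,b})_{a+b>0}$ be a finitely supported family of nonnegative integers, and put $w(\bm)=\sum(a+b)m_{a,b}$. Denote by $T_n(\bm)$ the product of $m_{a,b}$ copies of each $T_n(x^ay^b)$, averaged over all orderings of the factors.
\end{defn}

\begin{lemma}\label{finite}
\textbf{a)} If $\deg P\le 2$ then $[T_n(P),T_n(Q)]=T_n(\{P,Q\})$ for all $Q$.

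\textbf{b)} The symbols $\prod_{a,b}(\sum_ix_i^ay_i^b)^{m_{a,b}}$ of the elements $T_n(\bm)$ with $w(\bm)\le n$ are linearly independent.
\end{lemma}

\begin{proof}
\textbf{a)} The defining relations give
$$
\Big[\sum_iy_i,x_j\Big]=\Big[y_j,\sum_ix_i\Big]=1,\qquad
\Big[\sum_iy_i^2,x_j\Big]=2y_j,\qquad \Big[y_j,\sum_ix_i^2\Big]=2x_j .
$$
So for $P=x,y,x^2,y^2$ the derivation $\ad\sum_iP(x_i,y_i)$ acts on $1,x_j,y_j$ as $\{P,\cdot\}$ acts on $1,x,y$. The same then holds for their symmetrized products. The case $P=1$ is trivial, and the case $P=xy$ follows from $xy=\{e,f\}$.

\textbf{b)} A product of $l\le n$ power sums contains monomials involving $l$ different indices, and none involving more. Any such monomial determines $\bm$. Hence the terms of a linear relation with the largest $l$ cannot cancel.
\end{proof}

\subsection{The deformed double current algebra}\label{ddca}

We recall the two algebras of \cite[Section 4.1]{EKR}.

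\begin{defn}
The algebra $\cD^{\rm ext}_{1,k}$ is the $\C[K]$-algebra with basis $T(\bm)$ in which each structure constant is the polynomial whose value at $K=n$, for large $n$, is the corresponding structure constant of the elements $T_n(\bm)$.
\end{defn}

We do not assume that these polynomials exist; this will be part of the proof.

Now let $\nu\in\C\setminus\mathbb Z_{\ge0}$. The Deligne category $\Rep(S_\nu)$ \cite{De} is generated by a self-dual object $\fh$. Morphisms between its tensor powers have a basis of partition diagrams. These compose as they do for the permutation representation of $S_n$, with $n$ replaced by $\nu$. The module $H_{1,k}(n)\be$ is interpolated by the ind-object $S(\fh^*)\otimes S(\fh)$. Here $x$ acts by multiplication, and $y$ acts by being commuted past $S(\fh^*)$ using the defining relations.

\begin{defn}
The algebra $\cD_{1,k,\nu}$ is the endomorphism algebra of this module. In other words, it is the space $\Hom(\mathbf 1,S(\fh^*)\otimes S(\fh))$, in which $uv$ is the result of acting by $u$ on $v$.
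\end{defn}

\section{The Lie algebra $\po$}

\subsection{A presentation by generators and relations}

\begin{defn}
Let $\po$ be $\C[x,y]$ with the Poisson bracket, graded by giving $V_j$ the \emph{degree} $j-2$. Put
$$
\fb=V_0\oplus V_1\oplus V_2,\qquad \fn=\bigoplus_{j\ge3}V_j,\qquad
K=1,\quad q=x,\quad p=y,\quad r=x^3/6 .
$$
\end{defn}

Products of the letters $K,p,q,e,h,f,r$ will always be taken in an associative algebra or in $S(\po)$, never in $\C[x,y]$.

Let $L=\bigoplus_{m\ge1}L_m$ be the free Lie algebra on $V_3$. The map $L\to\fn$ is onto, because $\{V_j,V_3\}$ is a nonzero submodule of $V_{j+1}$. In $L$ put $c_i=\ad_f^{i-1}r$ and $d_i=\ad_f^{i-1}[c_2,c_1]$. Their images in $\fn$ are
\begin{equation}\label{cd}
(c_1,\dots,c_4)=\Big(\frac{x^3}6,\frac{x^2y}2,xy^2,y^3\Big),\qquad
(d_1,\dots,d_4)=\Big(\frac{x^4}4,x^3y,3x^2y^2,6xy^3\Big).
\end{equation}

\begin{defn}
Define the following elements of $L$, of degrees $2,3,3,4$:
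\begin{align*}
\phi&=[c_1,c_4]-[c_2,c_3],\\
\theta&=[c_1,d_1],\\
\psi&=4[c_4,d_1]-3[c_3,d_2]+2[c_2,d_3]-[c_1,d_4],\\
\chi&=3[d_3,d_2]-2[d_4,d_1].
\end{align*}
\end{defn}

These are the highest weight vectors of the modules $\phi_1,\psi_4,\psi_1,\chi_1$ of \cite{EKR}. Indeed, since $\ad_ec_{i+1}=i(4-i)c_i$ and $\ad_ed_{i+1}=i(5-i)d_i$, they come from highest weight vectors of
$$
V_0\subset\Lambda^2V_3,\qquad V_7\subset V_3\otimes V_4,\qquad
V_1\subset V_3\otimes V_4,\qquad V_2\subset\Lambda^2V_4 .
$$
They vanish in $\fn$, whose components of degrees $2,3,4$ are $V_4,V_5,V_6$. We write $\langle z\rangle$ for the $\fsl$-module generated by $z$.

\begin{prop}\label{presentation}
The kernel of $L\to\fn$ is the ideal generated by $\langle\phi\rangle,\langle\theta\rangle,\langle\psi\rangle,\langle\chi\rangle$.
\end{prop}

\begin{proof}
Let $\fl$ be the quotient of $L$ by this ideal. Suppose that $\fl\to\fn$ is not injective, and let $m\ge2$ be the first degree in which injectivity fails. In lower degrees we identify $\fl$ with $\fn$.

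The module $\fl_m$ is a quotient of $V_{m+1}\otimes V_3=\bigoplus_{t=0}^3V_{m+4-2t}$, and the summand with $t=1$ accounts for $\fn_m$. So $\fl_m$ has a summand $V_{m+4-2t}$ with $t\in\{0,2,3\}$. For $P\in V_{m+4-b}$ and $Q\in V_b$, where $3\le b\le m+1$, the component of $[P,Q]$ in this summand is
$$
w_b\,(P,Q)_t
$$
for some scalar $w_b$, and $w_3\ne0$. If $m=2$, then skew-symmetry excludes $t=0,2$ and the relation $\phi$ excludes $t=3$. So $m\ge3$. Put $\alpha=(3)_tw_3\neq0$ and $\beta=(4)_tw_4$.

The Jacobi identity for $x^3,\ x^2y,\ y^m$ reads
$$
3[y^m,x^4]-2m[xy^m,x^3]+3m[x^2y^{m-1},x^2y]=0 .
$$
The $t$-th transvectants of these three pairs are equal to $(m)_t\,x^{4-t}y^{m-t}$ times
$$
(4)_t,\qquad (3)_t,\qquad (3)_t\,\frac{(m-t)(3-t)-2t}{3m},
$$
respectively. Therefore
\begin{equation}\label{J1}
3\beta+\big((1-t)m+t^2-5t\big)\alpha=0 .
\end{equation}
If $m\ge4$, then $[x^3,x^4]=0$, and the Jacobi identity for $x^3,\ x^4,\ y^{m-1}$ reads $3[x^2y^{m-2},x^4]=4[x^3y^{m-2},x^3]$. Therefore
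\begin{equation}\label{J2}
(m-2)_t\,(3\beta-4\alpha)=0 .
\end{equation}
If $m\ge4$ and $t\le m-2$, these two equations give $(1-t)(m+4-t)\alpha=0$, which is impossible.

It remains to consider $m=3$ and $(m,t)=(4,3)$. For $m=3$, the relations $\theta$ and $\psi$ exclude $t=0$ and $t=3$. For $(m,t)=(3,2)$, skew-symmetry gives $w_4=-w_3$, that is, $\beta=-2\alpha$, whereas \eqref{J1} gives $\beta=3\alpha$. For $(m,t)=(4,3)$, the relation $\chi$ gives $\beta=0$, whereas \eqref{J1} gives $3\beta=14\alpha$. In each case we have a contradiction.
\end{proof}

\subsection{The action of $p$ and $q$ on the relations}

\begin{defn}
Let $\fg$ be the Lie algebra generated by the space $\fb\oplus V_3$ subject to the \emph{basic relations}
$$
[u,v]=\{u,v\},\qquad u\in\fb,\quad v\in\fb\oplus V_3 .
$$
\end{defn}

The Lie algebra $\fg$ is graded and maps onto $\po$. By the Jacobi identity, the sum of $\fb$ and the image of $L$ is stable under $\ad\fb$, so it is all of $\fg$. Thus for $m\ge1$ the component $\fg_m$ is the image of $L_m$.

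\begin{lemma}\label{weyl}
The basic relations hold in the Weyl algebra, and there
$$
\phi=-\tfrac12,\qquad\psi=15q,\qquad\chi=90e .
$$
\end{lemma}

\begin{proof}
By \eqref{moyal}, the basic relations hold, and $c_i,d_i$ are given by \eqref{cd}. The Poisson brackets in $\phi,\psi,\chi$ cancel, so only the third transvectants contribute. They are
\begin{gather*}
(c_1,c_4)_3=-(c_2,c_3)_3=-6,\qquad (d_4,d_1)_3=-(d_3,d_2)_3=216x^2,\\
(c_4,d_1)_3=-(c_3,d_2)_3=(c_2,d_3)_3=-(c_1,d_4)_3=36x .
\end{gather*}
Hence $24\phi=-12$, $24\psi=10\cdot36x$ and $24\chi=-5\cdot216x^2$.
\end{proof}

\begin{lemma}\label{lower}
In $\fg$ the element $\phi$ commutes with $\fb$, and
$$
[q,\psi]=0,\qquad[p,\psi]=-30\phi,\qquad
[q,\chi]\in[\phi,V_3],\qquad[p,\chi]+6\psi\in[\phi,V_3].
$$
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $\fg\to\po$. By Proposition \ref{presentation},
$$
J_1=0,\qquad J_2=\C\phi,\qquad J_3=[\phi,V_3]+\langle\psi\rangle+\langle\theta\rangle .
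$$
The element $\phi$ is $\fsl$-invariant and $[V_1,\phi]\subset J_1$, so $\phi$ commutes with $\fb$. Comparing weights in $J_2$, we get $[q,\psi]=0$ and $[p,\psi]=\gamma\phi$ for some $\gamma\in\C$.

The module $[V_1,\langle\chi\rangle]\subset J_3$ is a quotient of $V_1\otimes V_2=V_3\oplus V_1$, so it lies in $[\phi,V_3]+\langle\psi\rangle$. Comparing weights again, we get $[q,\chi]\equiv0$ and $[p,\chi]\equiv\gamma'\psi$ modulo $[\phi,V_3]$, for some $\gamma'\in\C$.

To find the constants we pass to the Weyl algebra. Lemma \ref{weyl} gives $15=-\gamma/2$ and $-90q=15\gamma'q$.
\end{proof}

\section{Flat filtered deformations of $U(\po)$}

\subsection{The algebras $A_{s_1,s_2}$}

Grade the Poisson algebra $S(\po)$ by placing $V_j$ in degree $j$. In particular, its component of degree $0$ is $\C[K]$.

\begin{defn}\label{flat}
A \emph{flat filtered deformation} of $U(\po)$ is an algebra $U$ with an exhaustive filtration $0=F^{-1}\subset F^0\subset F^1\subset\cdots$ satisfying $[F^i,F^j]\subset F^{i+j-2}$, together with an isomorphism of graded Poisson algebras $\gr U\simeq S(\po)$.
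\end{defn}

Thus ordered monomials in lifts of the $x^ay^b$ form a basis of $U$, and the commutators of these lifts are those of $\po$ up to terms of lower order.

\begin{defn}
For $s_1,s_2\in\C[K]$, let $A_{s_1,s_2}$ be the associative algebra generated by $\fb\oplus V_3$ subject to the basic relations and
\begin{equation}\label{rel}
\phi=-\frac{s_1K}2,\qquad\theta=0,\qquad\psi=15s_1q,\qquad
\chi=90s_1e+21s_2(2Ke+q^2).
\end{equation}
Let $A$ be the algebra over $R=\C[K,s_1,s_2]$ given by the same presentation, with $s_1,s_2$ central indeterminates.
\end{defn}

\begin{rem}
These are the algebras of \cite[Proposition 4.2.13]{EKR}. In \cite[Proposition 4.2.15]{EKR} the basic relations are replaced by the following list: $K$ is central, and
\begin{gather*}
[p,q]=K,\quad[f,q]=p,\quad[p,f]=0,\quad[e,p]=q,\quad[[f,e],f]=2f,\\
[r,p]=e,\quad[e,r]=0,\quad\ad_f^4r=0,\quad[e,[f,r]]=3r .
\end{gather*}
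The two forms are equivalent. Indeed, with $h=[e,f]$ the list gives successively $[h,f]=-2f$, $[h,r]=3r$, $[h,p]=-p$, $[h,e]=2e$, $[q,r]=0$ and $[e,q]=0$. So $e,h,f$ form an $\fsl$-triple, under which $q$ and $r$ generate copies of $V_1$ and $V_3$. The bracket on $V_1\otimes V_3$ is then determined by its value on the generator $p\otimes r$.
\end{rem}

We can now state the theorem of Etingof, Kalinov and Rains.

\begin{thm}\label{main}
\textbf{a)} For all $s_1,s_2\in\C[K]$ the algebra $A_{s_1,s_2}$ is a flat filtered deformation of $U(\po)$, and $A_{0,0}=U(\po)$.

\textbf{b)} Every flat filtered deformation $U$ of $U(\po)$ is isomorphic, as a filtered algebra, to $A_{s_1,s_2}$ for some $s_1,s_2\in\C[K]$. If lifts of $\fb\oplus V_3$ to $U$ satisfying the basic relations are given, the isomorphism can be chosen to respect them.

\textbf{c)} The algebra $\cD^{\rm ext}_{1,k}$ is isomorphic to $A_{s_1,s_2}$ with
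$$
s_1=1+k(k+1)(1-K),\qquad s_2=k(k+1).
$$
For $\nu\notin\mathbb Z_{\ge0}$, the algebra $\cD_{1,k,\nu}$ is its quotient by $K-\nu$.
\end{thm}

Part b) is proved in Section \ref{classif}, and parts a) and c) in Section 5. All three use the following spanning set.

Define a section $T:\po\to\fg$ which is the identity on $\fb\oplus V_3$ by
\begin{equation}\label{lifts}
T(x^{j+1})=\frac2j\,[c_2,T(x^j)],\qquad
T(x^{j-a}y^a)=\frac{\ad_f^aT(x^j)}{(j)_a}\qquad(j\ge3).
\end{equation}
Let $M(\bm)=\prod T(x^ay^b)^{m_{a,b}}$, with the factors taken in a fixed order in which $a+b$ is nondecreasing. We denote by $F^NA$ the $R$-span of the $M(\bm)$ with $w(\bm)\le N$, and we define $F^NA_{s_1,s_2}$ in the same way.

\begin{lemma}\label{span}
The monomials $M(\bm)$ span $A$ over $R$. Hence they span $A_{s_1,s_2}$ over $\C[K]$.
\end{lemma}

\begin{proof}
Let $G_0\subset A$ be the $R$-subalgebra generated by $\fb$. Let $G_d$ be the left $G_0$-module spanned by the words of length $\le d$ in $V_3$. Since $[\fb,V_3]\subset\fb+V_3$, we have $G_dG_{d'}\subset G_{d+d'}$ and $\bigcup G_d=A$.

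By \eqref{rel}, the modules $\langle\phi\rangle,\langle\theta\rangle,\langle\psi\rangle,\langle\chi\rangle$ are mapped into $G_0$. So, by Proposition \ref{presentation}, the map $V_3^{\otimes d}\to G_d/G_{d-1}$ factors through the degree $d$ part of $U(\fn)$. The claim follows by induction on $d$ from the PBW theorem for $\fn$ and for $\fb$.
\end{proof}

\subsection{The classification}\label{classif}

Let $U$ be a flat filtered deformation of $U(\po)$. The conclusion of the next lemma is a hypothesis in \cite[Proposition 4.2.13]{EKR}, so the lemma is needed only to remove that hypothesis. The use of Whitehead's lemma follows the last remark of \cite[Section 5.2]{EKR}.

\begin{lemma}
The space $\fb\oplus V_3\subset\gr U$ can be lifted to $U$ so that the basic relations hold.
\end{lemma}

\begin{proof}
The preimage of $V_2$ in $F^2$ is a Lie algebra. It is an extension of $\fsl$ by the abelian ideals $F^1/F^0$ and $F^0$, which are sums of copies of $V_1$ and $V_0$. Whitehead's lemma, applied twice, lifts $\fsl$ to $U$.

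The adjoint action of $\fsl$ preserves the filtration and is locally finite on $\gr U$. Hence $U$ is a semisimple $\fsl$-module, and we can lift $V_0,V_1,V_3$ equivariantly. The remaining defects $[u,v]-\{u,v\}$ are equivariant maps
$$
V_0\otimes V_1\to 0,\qquad V_1\otimes V_1\to 0,\qquad V_0\otimes V_3\to F^0,\qquad V_1\otimes V_3\to F^1 .
$$
They vanish because $F^1$ contains only copies of $V_0$ and $V_1$.
\end{proof}

Fix such lifts. They give a Lie homomorphism $\fg\to U$. An element of $\fg_m$ is sent to $F^{m+2}$, and its symbol there is its image in $\po$. Consequently $K$ is central in $U$, the $M(\bm)$ with $w(\bm)\le N$ form a $\C[K]$-basis of $F^NU$, and
\begin{equation}\label{orders}
\phi\in F^3,\qquad\theta,\psi\in F^4,\qquad\chi\in F^5 .
\end{equation}
Note also that the weights of $\gr^jU$ lie in $\{j,j-2,\dots,-j\}$.

\begin{lemma}\label{central}
Let $\ell\in\{0,1,2\}$. Suppose that $z\in F^{\ell+3}U$ has weight $\ell$ and commutes with $e,p,q$. Then $z\in\C[K]$ if $\ell=0$, \ $z=0$ if $\ell=1$, and $z\in\C[K](2Ke+q^2)$ if $\ell=2$.
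\end{lemma}

\begin{proof}
Suppose $z\ne0$, and let $\bar z\in S(\po)$ be its nonzero symbol, of degree $j\le\ell+3$. Since it has weight $\ell$, we have $j=\ell$ or $j=\ell+2$.

Expand $\bar z$ according to its degree in the variables $p,q$. The parts of the derivations $\{p,\cdot\}$ and $\{q,\cdot\}$ that lower this degree are $K\partial/\partial q$ and $-K\partial/\partial p$. As both derivations kill $\bar z$, the lowest nonzero term of the expansion does not depend on $p,q$. It is therefore a highest weight vector of weight $\ell$ in the degree $j$ part of $\C[K]\otimes S(V_2\oplus V_3\oplus\cdots)$.

In degrees $0,1,2,3,4$ the second factor is
$$
V_0,\qquad0,\qquad V_2,\qquad V_3,\qquad V_4\oplus S^2V_2=V_4\oplus V_4\oplus V_0 .
$$
So either $j=\ell=0$ or $j=\ell=2$. In the first case $z\in\C[K]$. In the second, $z=ae+bq^2$ with $a,b\in\C[K]$, and $0=[p,z]=(2Kb-a)q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
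We use \eqref{orders} and Lemmas \ref{lower} and \ref{central}. The element $\theta$ has weight $7$ and order $\le4$, so $\theta=0$. The element $\phi$ commutes with $\fb$, so $\phi\in\C[K]$. In particular, $[\phi,V_3]=0$.

Next, $K\psi+30\phi q$ is a highest weight vector of weight $1$ commuting with $p,q$, so it is zero. Since $q$ belongs to a $\C[K]$-basis of $U$, the polynomial $\phi$ is divisible by $K$. Write $\phi=-s_1K/2$. Then $\psi=15s_1q$.

Finally, $[p,\chi]=-90s_1q=[p,90s_1e]$ and $[q,\chi]=0=[q,e]$. Hence $\chi-90s_1e=21s_2(2Ke+q^2)$ for some $s_2\in\C[K]$.

We have obtained a homomorphism $A_{s_1,s_2}\to U$. It takes the spanning set of Lemma \ref{span} to a basis compatible with the filtration. So it is a filtered isomorphism.
\end{proof}

\begin{rem}\label{sharp}
This remark is not used in the proof. If ``lower order'' is understood with respect to the grading of $\po$, in which $K$ has degree $-2$, then there are further deformations which preserve the basic relations.

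Put $\tau=1-K^2$ and let $U\subset U(\po)$ be generated by $\fb$ and $\tau V_3$. It has a PBW basis in $\fb$ and the spaces $\tau^{j-2}V_j$, $j\ge3$, and its associated graded algebra for the filtration by degree is $U(\po)$. The element $\tau r-Kqe-q^3/3$ has leading term $r$ and satisfies the basic relations in place of $r$. Sending the spaces $\tau^{j-2}V_j$ to zero defines a retraction of $U/(K-1)$ onto $U(\fb)/(K-1)$.

No algebra $A_{s_1,s_2}/(K-1)$ has such a retraction. Indeed, the image of $r+qe+q^3/3$ would commute with $p,q$ and have odd weight, so it would vanish, by the expansion used in Lemma \ref{central}. But for $r=-qe-q^3/3$ the elements $c_1,\dots,c_4$ have symbols $-qe$, $qh-pe$, $2ph+2qf$, $6pf$ modulo terms cubic in $p,q$. Then the symbol of $\phi$ is $8ef+2h^2$ modulo $p,q$, so $\phi$ is not a scalar.

Thus no isomorphism between $U$ and an algebra $A_{s_1,s_2}$ is the identity on $\fb$. In this example the bounds \eqref{orders} are exceeded by at most one.
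\end{rem}

\section{The deformed double current algebra of type A}

\subsection{The relations in finite rank}

By Lemma \ref{finite} a), the restriction of $T_n$ to $\fb\oplus V_3$ satisfies the basic relations.

\begin{prop}\label{rank}
The relations \eqref{rel} hold in $\cB_k(n)$ with $K=n$, $s_1=1+\kappa(1-n)$ and $s_2=\kappa$. The resulting homomorphism $\rho_{n,k}:A\to\cB_k(n)$ sends $T(P)$ to $T_n(P)$ for all $P\in\po$.
\end{prop}

\begin{proof}
We use Proposition \ref{standard} b) and write $\xi_l=\sum_ix_i^{l+1}\partial_i$. From $r=\frac16\sum x_i^3$ and $f=\frac12\sum\partial_i^2-\kappa W$ we get
\begin{gather*}
c_2=\tfrac12\Big(\xi_1+\sum x_i\Big),\qquad d_1=\tfrac14\sum x_i^4,\qquad
d_2=\xi_2+\tfrac32\sum x_i^2,\\
d_3=\sum\big(3x_i^2\partial_i^2+6x_i\partial_i+\tfrac32\big)+\kappa\,\xi_2(W).
\end{gather*}
In particular $\theta=0$. Also, $[d_3,d_1]$ is the sum of $6\xi_4$ and a polynomial independent of $\kappa$.

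By the Jacobi identity, $\chi=5[d_3,d_2]-2[f,[d_3,d_1]]$. For $\kappa=0$ each of the operators $f,r$ is a sum of $n$ copies of the rank one operator, acting in separate variables, so $\chi=90e$ by Lemma \ref{weyl}. Hence in general
$$
\chi=90e-\kappa\,(5\xi_2^2+12\xi_4)(W).
$$
Consider one summand $g=(u-v)^{-2}$ of $W$, where $u=x_i$ and $v=x_j$. We have $\xi_l(g)=-2\eta_lg$ with $\eta_l=u^l+u^{l-1}v+\dots+v^l$. Therefore
\begin{align*}
-(5\xi_2^2+12\xi_4)(g)&=\big(24\eta_4+10\,\xi_2(\eta_2)-20\eta_2^2\big)g\\
&=6(4u^4-u^3v-6u^2v^2-uv^3+4v^4)\,g=6(4u^2+7uv+4v^2).
\end{align*}
Now sum over $i<j$, using $\sum x_i^2=-2e$ and $2\sum_{i<j}x_ix_j=q^2+2e$. We obtain
$$
\chi=90e+\kappa\big(21(q^2+2e)-48(n-1)e\big)=90s_1e+21s_2(2ne+q^2).
$$

The other two relations follow from this one. Indeed, it gives $[p,\chi]=-90s_1q$. By Lemma \ref{lower} we have $180\phi=\ad_p^2\chi=-90s_1n$. So $\phi$ is the required scalar, and then $\psi=-\frac16[p,\chi]=15s_1q$.

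Finally, $[c_2,\sum x_i^j]=\frac j2\sum x_i^{j+1}$. Together with \eqref{lifts} and Lemma \ref{finite} a), this shows that $\rho_{n,k}(T(P))=T_n(P)$.
\end{proof}

\subsection{Flatness}

The relations \eqref{rel} are homogeneous for the grading of $\po$ if $s_1,s_2$ are given degrees $4,6$. For $\lambda\in\C^\times$, let $\sigma_\lambda$ be the automorphism of $A$ acting by $\lambda^d$ in degree $d$. The homomorphism $\rho_{n,k}\sigma_\lambda$ evaluates elements of $R$ at the point
\begin{equation}\label{points}
(K,s_1,s_2)=\big(\lambda^{-2}n,\ \lambda^4(1+\kappa(1-n)),\ \lambda^6\kappa\big).
\end{equation}

\begin{lemma}\label{dense}
Let $N\ge-1$ and let $z=\sum g_\bm M(\bm)$ with $g_\bm\in R$. If $\rho_{n,k}\sigma_\lambda(z)\in F^N\cB_k(n)$ for all $n,k,\lambda$, then $g_\bm=0$ whenever $w(\bm)>N$.
\end{lemma}

\begin{proof}
The image of $M(\bm)$ has the same symbol as $T_n(\bm)$, up to a power of $\lambda$. So by Lemma \ref{finite} b), each $g_\bm$ with $w(\bm)>N$ vanishes at the points \eqref{points} for all large integers $n$. By polynomiality it vanishes there for all $n\in\C$.

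Every point $(K,s_1,s_2)$ with $s_2\ne0$ has this form: take a root $\lambda$ of $\lambda^6-(s_1+Ks_2)\lambda^2+s_2$, and put $n=\lambda^2K$, $\kappa=\lambda^{-6}s_2$. Hence $g_\bm=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
By Lemma \ref{span} and Lemma \ref{dense} with $N=-1$, the $M(\bm)$ form an $R$-basis of $A$. Lemma \ref{dense} also shows that $F^NA$ is the intersection of the preimages of $F^N\cB_k(n)$ under all the maps $\rho_{n,k}\sigma_\lambda$. So $A$ inherits from Proposition \ref{standard} a) the properties $F^iF^j\subset F^{i+j}$, $[F^i,F^j]\subset F^{i+j-2}$, and
$$
[T(P),T(Q)]-T(\{P,Q\})\in F^{a+b-3}\qquad(P\in V_a,\ Q\in V_b).
$$
For the last one, note that the left-hand side is homogeneous, so $\sigma_\lambda$ only rescales it.

Thus $\gr A=\C[s_1,s_2]\otimes S(\po)$ as a Poisson algebra. The algebra $A_{s_1,s_2}$ is the base change of $A$ along a $\C[K]$-algebra map $R\to\C[K]$, so it is a flat filtered deformation of $U(\po)$. The natural map $A_{0,0}\to U(\po)$ takes the $M(\bm)$ to a PBW basis over $\C[K]$, so it is an isomorphism.
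\end{proof}

\subsection{Identification with the DDCA}

\begin{proof}[Proof of Theorem \ref{main} c)]
Let $s_1=1+\kappa(1-K)$ and $s_2=\kappa$. Define $T(\bm)\in A_{s_1,s_2}$ by averaging $M(\bm)$ over all orderings of its factors. By part a), these elements form a $\C[K]$-basis. For every $n$, the map $\rho_{n,k}$ factors through $A_{s_1,s_2}$ and sends $K$ to $n$ and $T(\bm)$ to $T_n(\bm)$. So the structure constants of this basis are polynomials in $K$ which interpolate those of the $T_n(\bm)$. This shows that $\cD^{\rm ext}_{1,k}$ is well defined and equals $A_{s_1,s_2}$.

The passage to $\cD_{1,k,\nu}$ is the usual interpolation argument. The space $\Hom(\mathbf 1,S^a\fh^*\otimes S^b\fh)$ has a basis of partitions of $a+b$ points, taken up to $S_a\times S_b$. So $\cD_{1,k,\nu}$ has a basis $N(\bm)$, which in rank $n$ corresponds to the products of power sums written with all $x_i$ to the left of all $y_i$.

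The action of $x$ and $y$ is built from symmetrizers, the pairing of $\fh$ with $\fh^*$, and the action of the sum of all transpositions on tensor powers of $\fh$. In rank $n$ this sum acts on $\fh^{\otimes a}$ as
$$
\frac12\sum_{i\ne j}(1-E_{ii}-E_{jj}+E_{ij}+E_{ji})^{\otimes a},
$$
which is a combination of partition diagrams with coefficients polynomial in $n$. Hence the action maps are combinations of diagrams with coefficients in $\C[\nu]$, and they specialize to those of rank $n$ at $\nu=n$.

Define $T(\bm)\in\cD_{1,k,\nu}$ by the same compositions of these maps as $T_n(\bm)$. It equals $N(\bm)$ plus a $\C[\nu]$-combination of the $N(\bm')$ with $w(\bm')<w(\bm)$. So the $T(\bm)$ form a basis. Its structure constants are polynomials in $\nu$ and agree with those of the $T_n(\bm)$ at large integers $\nu=n$. They are therefore the structure constants of $\cD^{\rm ext}_{1,k}$ evaluated at $K=\nu$.
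\end{proof}

\end{document}
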